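\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathcal H^{d-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Null structure of the Euler energy flux and energy conservation without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the energy balance of weak solutions to the incompressible Euler equations through two algebraic cancellations in the energy flux. By the first, the flux is controlled by the \emph{areas} of the triangles spanned by velocity increments, rather than by their lengths. This improves Onsager's criterion: the class $BV\cap L^\infty$, which is critical for lengths, is subcritical for areas. At the endpoint, a bounded solution conserves energy if the direction of its velocity is $BV$ with integrable divergence, however rough the speed is. By the second cancellation, a solution which agrees at each point with one of three incompressible Sobolev fields conserves energy, for arbitrary measurable interfaces. The number three is optimal, since there are dissipative solutions whose velocity takes four values. In the plane we show that there is no further cancellation: a set $K$ forces the local energy balance for all bounded $K$-valued solutions if and only if it is contained in a line, or in the set formed by the vertices and the orthocentre of a triangle.
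\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be open. This paper deals with weak solutions $(u,p)\in L^3_\loc\times L^{3/2}_\loc$ of the Euler system
\begin{equation}\label{E}
\partial_tu+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0\qquad\text{in }\Omega\times(0,T).
\end{equation}
The Duchon--Robert distribution $D[u]$ of such a solution is defined by
\begin{equation}\label{balance}
\partial_t\frac{|u|^2}{2}+\dv\Big(\Big(\frac{|u|^2}{2}+p\Big)u\Big)=-D[u],
\end{equation}
and the \emph{local energy balance} is the identity $D[u]=0$. Except on the torus, all function spaces are understood locally in $\Omega\times(0,T)$.

\subsection{Background}
Onsager \cite{O49} predicted that a third of a derivative separates the flows which must conserve energy from those which may dissipate it. Write $\delta_zu(x,t)=u(x+z,t)-u(x,t)$. By \cite{E94,CET94,DR00,CCFS08}, $D[u]=0$ whenever
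\begin{equation}\label{onsager}
\iint|\delta_zu|^3\,dx\,dt=o(|z|),
\end{equation}
while non-conservative solutions exist in $C^\alpha$ for each $\alpha<1/3$ \cite{Is18,BDSV19}.

Some singular flows violate \eqref{onsager} and conserve energy nonetheless. Shvydkoy \cite{Sh09} proved this for vortex sheets carried by regular surfaces. De Rosa and Inversi \cite{DRI} proved it for every solution in $L^\infty_{x,t}\cap L^1_tBV_x$, by optimizing the convolution kernel as in Ambrosio's theory of transport \cite{Am04}. Inversi \cite{In25} then gave a proof without kernel optimization and extended the result to $BD$. Singularities on rectifiable sets are treated in \cite{DIN}; see \cite{Dr26} for a survey. In another direction, Wang, Wei and Ye \cite{WWY} used incompressibility to allow one Cartesian component of $u$ to have a smaller positive Besov exponent than the others.

In each of these results every component of the velocity has some regularity, or the singular set does. Here we show that neither is needed. Dissipation can be excluded by the geometry of the set of \emph{values} which the velocity takes at small scales, however these values are arranged in space.

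\subsection{Main results}
For $a,b\in\R^d$ let $|a\wedge b|=(|a|^2|b|^2-(a\cdot b)^2)^{1/2}$, which is twice the area of the triangle with vertices $0,a,b$. Define
\begin{equation}\label{area}
A_\ell[u](x,t):=\fint_{B_\ell}\fint_{B_\ell}|\delta_yu\wedge\delta_zu|\,|\delta_yu|\,dy\,dz .
\end{equation}

\begin{theorem}[Onsager's criterion for areas]\label{T:area}
Let $u$ be a weak solution of \eqref{E} and let $O\Subset\Omega\times(0,T)$ be open. Then
\[
|\langle D[u],\varphi\rangle|\le C_d\|\varphi\|_{L^\infty}\liminf_{\ell\to0}\frac1\ell\int_OA_\ell[u]\,dx\,dt\qquad\forall\varphi\in C_c^\infty(O).
\]
In particular $D[u]=0$ in $O$ if the lower limit is zero.
\end{theorem}

By H\"older's inequality the criterion contains \eqref{onsager}, and by \cite{Is18} the power of $\ell$ cannot be lowered. Its content is that a dissipative flow needs increments which are not only large but also far from collinear. This is specific to incompressible flow, since all increments across a Burgers shock are collinear. A $BV$ function has at most two values at small scales near almost every point of its singular set, so the main theorem of \cite{DRI} becomes a subcritical case of Theorem \ref{T:area}.

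\begin{corollary}\label{C:BV}
If $u\in L^\infty_{x,t}\cap L^1_tBV_x$, then $\int_OA_\ell[u]\,dx\,dt=o(\ell)$ for every $O\Subset\Omega\times(0,T)$.
\end{corollary}

The criterion also reaches flows far below Onsager's regularity. Suppose that $u=u^+$ on a set $E$ and $u=u^-$ off $E$, where $u^\pm\in L^\infty_tC^\alpha_x$ and $\mathbf 1_E\in L^1_tB^\gamma_{1,\infty}$. Among any three points two lie in the same phase, and hence $\int_OA_\ell[u]\lesssim\ell^{3\alpha}+\ell^{\alpha+\gamma}$. Such a fractal vortex sheet conserves energy if $\alpha>1/3$ and $\alpha+\gamma>1$. Our second theorem reaches the endpoint of this trade-off, where nothing at all is asked of the rough part.

\begin{theorem}[One rough direction]\label{T:line}
Let $u$ be a weak solution of \eqref{E} of the form $u=v+sb$, where $s\in L^\infty_{x,t}$ is a scalar function and
\[
v,b\in L^\infty_{x,t}\cap L^1_tBV_x,\qquad \dv v,\ \dv b\in L^1_{x,t}.
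\]
Then $D[u]=0$.
\end{theorem}

The case $s=0$ is the theorem of \cite{DRI}. Other choices give the local energy balance for a bounded solution in each of the following situations.
\begin{itemize}
\item[(a)] $u=|u|\,b$ for a unit vector field $b\in L^1_tBV_x$ with $\dv b\in L^1_{x,t}$. The speed is arbitrary.
\item[(b)] $u_1,\dots,u_{d-1}\in L^1_tBV_x$ and $\partial_du_d\in L^1_{x,t}$. This is the endpoint of the anisotropic criteria of \cite{WWY}.
\item[(c)] $u=u^+$ on $E$ and $u=u^-$ off $E$, where $u^\pm\in L^\infty_{x,t}\cap L^1_tBV_x$ are divergence-free and $E$ is \emph{any} measurable set.
\end{itemize}

With three phases the velocity triangles no longer degenerate, and Theorem \ref{T:area} is of no use. Energy is still conserved, because of a different cancellation. We call a set $K\subset\R^d$ \emph{orthocentric} if $(a_1-a_2)\cdot(a_3-a_4)=0$ for any four distinct points $a_i\in K$. Sets with at most three points are orthocentric. The only other orthocentric subsets of the plane consist of the vertices of a triangle and its orthocentre.

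\begin{theorem}[Three phases]\label{T:three}
Let $a_1,a_2,a_3\in L^\infty_{x,t}\cap L^1_tW^{1,1}_x$ be divergence-free vector fields. If $u$ is a weak solution of \eqref{E} with
\[
u(x,t)\in\{a_1(x,t),a_2(x,t),a_3(x,t)\}\qquad\text{for a.e. }(x,t),
\]
then $D[u]=0$. The same holds for any number of such fields, provided that $(a_i-a_j)\cdot(a_k-a_l)=0$ a.e.\ whenever $i,j,k,l$ are distinct.
\end{theorem}

For planar flows, the two cancellations account for every constraint on the values of $u$ which rules out a local energy defect.

\begin{theorem}[Classification in the plane]\label{T:class}
Let $K\subset\R^2$.
\begin{itemize}
\item[(i)] Every bounded weak solution on $\R^2\times(0,T)$ with values in $K$ satisfies $D[u]=0$ if and only if $K$ lies on a line or is orthocentric.
\item[(ii)] Every bounded weak solution on $\T^2\times(0,T)$ with values in $K$ has constant kinetic energy if and only if $K$ lies on a line, lies on a circle, or is orthocentric.
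\item[(iii)] Let $K$ consist of four points which are not collinear, concyclic or orthocentric. There is a non-empty open interval $J$ such that every continuous function $\mathcal E:[0,T]\to J$ equals, for a.e.\ $t$, the kinetic energy of a weak solution on $\T^2\times(0,T)$ with values in $K$.
\end{itemize}
\end{theorem}

A planar solution is also a solution in $\T^d$. Thus, \emph{in every dimension, the least number of velocity values of a dissipative Euler flow is four}. One may take $K=\{(0,0),(1,0),(2,0),(0,1)\}$. Solutions with finitely many states were built by Luo, Xie and Xin \cite{LXX}, and the problem is analogous to the $N$-state problem for gradients \cite{Ki03}. We know of no earlier result on the number of states needed for dissipation.

Finally, the area criterion applies to the vanishing viscosity limit. It yields strong compactness as a conclusion, although its hypothesis is not a bound on the size of the increments. For criteria based on Besov bounds see \cite{DE19}.

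\begin{theorem}[Inviscid limit]\label{T:visc}
Let $u^\nu$ be Leray--Hopf solutions of the unforced Navier--Stokes equations on $\T^d\times[0,T]$, with viscosity $\nu$ and initial data in a fixed compact subset of $L^2$. Assume that
\[
\liminf_{\ell\to0}\,\limsup_{\nu\to0}\frac1\ell\int_0^T\!\!\int_{\T^d}A_\ell[u^\nu]\,dx\,dt=0 .
\]
Then $\nu\int_0^T\|\nabla u^\nu\|_{L^2}^2\,dt\to0$. Moreover, every sequence $\nu\to0$ has a subsequence along which $u^\nu$ converges in $L^\infty_tL^2_x$ to an Euler solution with constant kinetic energy.
\end{theorem}

We state the limits of these results. They do not decide the endpoint $C^{1/3}$, where areas and squared lengths may be comparable. We do not know whether the assumption on $\dv v$ and $\dv b$ can be dropped in Theorem \ref{T:line}, and we do not prove a classification for $d\ge3$. In Theorem \ref{T:class}(iii) we control the total energy, but not the sign of $D[u]$.

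\subsection{Organization of the paper}
Section \ref{S:tools} fixes the notation and proves a trace lemma. Section \ref{S:area} contains the first cancellation and the proofs of Theorem \ref{T:area}, Corollary \ref{C:BV} and Theorem \ref{T:visc}. Theorems \ref{T:line}, \ref{T:three} and \ref{T:class} are proved in Sections \ref{S:line}, \ref{S:three} and \ref{S:class}.

\section{Notation and technical tools}\label{S:tools}

\subsection{Two approximations of the dissipation}
A \emph{kernel} is an even function $\rho\in C_c^\infty(\R^d)$ with $\rho\ge0$ and $\int\rho=1$. We set $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ and $f_\ell=f*\rho_\ell$, the convolution being in space only. Let
\[
R_\ell=(u\otimes u)_\ell-u_\ell\otimes u_\ell,\qquad \Pi_\ell=-R_\ell:\nabla u_\ell .
\]
Mollifying \eqref{E} and multiplying by $u_\ell$ gives, as in \cite{CET94},
\[
\partial_t\frac{|u_\ell|^2}2+\dv\Big(\Big(\frac{|u_\ell|^2}2+p_\ell\Big)u_\ell+R_\ell u_\ell\Big)=-\Pi_\ell .
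\]
Since $R_\ell\to0$ in $L^{3/2}_\loc$, this proves the first of the identities
\begin{equation}\label{approx}
D[u]=\lim_{\ell\to0}\Pi_\ell=\lim_{\ell\to0}\frac14\int\nabla\rho_\ell(z)\cdot\delta_zu\,|\delta_zu|^2\,dz\qquad\text{in }\mathcal D'.
\end{equation}
The second is due to Duchon and Robert \cite{DR00}. Both hold for every kernel.

\subsection{Functions of bounded variation}
We write
\[
\osc_rf(x)=\fint_{B_r(x)}\Big|f-\fint_{B_r(x)}f\Big|\,dy .
\]
For $f\in BV$ we use the following facts from \cite[Chapter 3]{AFP}.
\begin{itemize}
\item Poincar\'e's inequality: $\osc_rf(x)\le Cr^{1-d}|Df|(B_r(x))$.
\item $|Df|$-a.e.\ point is a Lebesgue point or an approximate jump point of $f$.
\item On a $C^1$ hypersurface $\Sigma$ with unit normal $n$, $f$ has one-sided approximate limits $f^\pm$ at $\HH$-a.e.\ point, and the restriction of $Df$ to $\Sigma$ is $(f^+-f^-)\otimes n\,\HH$.
\item For scalar $f$, both $Df$ and $|Df|$ are the integrals in $\tau$ of the corresponding measures of $\mathbf 1_{\{f>\tau\}}$. The reduced boundary of $\{f>\tau\}$ is covered, up to an $\HH$-null set, by countably many $C^1$ hypersurfaces with matching normals.
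\end{itemize}
We also use Alberti's theorem \cite{Al93}: the polar $Df/|Df|$ has rank one almost everywhere with respect to the singular part of $|Df|$.

\subsection{A trace lemma}
The next lemma says that a bounded function transported by a $BV$ field does not oscillate on surfaces transversal to that field. Results of this kind, in pointwise form, are due to Ambrosio, Crippa and Maniglia \cite{ACM} and to Ambrosio, De Lellis and Mal\'y \cite{ADM}. We prove the version that we need.

\begin{lemma}\label{L:trace}
Let $b\in BV\cap L^\infty$ and $s\in L^\infty$, with $\dv b\in L^1$ and $\dv(sb)\in L^1$. Let $f\in BV$ be scalar, with $Df=n|Df|$. Then, as $r\to0$,
\begin{equation}\label{omega}
\omega_r(y):=\osc_rs(y)\fint_{B_r(y)}|b(x)\cdot n(y)|\,dx\longrightarrow0\qquad\text{in }L^1_\loc(|Df|).
\end{equation}
\end{lemma}

\begin{proof}
1. \emph{Reduction.} The functions $\omega_r$ are uniformly bounded. By the coarea formula it suffices to prove the convergence with respect to $\HH$ on a $C^1$ hypersurface $\Sigma$ with normal $n$. Since $\dv b\in L^1$, we have $b^+\cdot n=b^-\cdot n=:\gamma$ on $\Sigma$, and the second factor in \eqref{omega} tends to $|\gamma|$ almost everywhere. We must therefore show that $|\gamma|\osc_rs\to0$ in $L^1_\loc(\Sigma)$.

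Fix a small $\vartheta>0$. We work in a small cylinder in which $\Sigma$ is a graph over the first $d-1$ coordinates, with slope at most $\vartheta$. Let $\Omega^+$ be the open region above $\Sigma$, and let $\Sigma_\delta\subset\Omega^+$ be the strip of height $\delta$ over $\Sigma$. Set $\Gamma=\{z\in B_1:z_d>2\vartheta|z'|\}$, and let $m$ be the restriction of $|Db|+|\dv(sb)|$ to $\Omega^+$. Note that $m(\Sigma_\delta)\to0$ as $\delta\to0$.

2. \emph{One-sided commutators.} For a probability density $\eta\in C_c^\infty(\Gamma)$ put $g^\eps(x)=\int g(x+\eps z)\eta(z)\,dz$. For $x\in\Omega^+$ this involves only values of $g$ in $\Omega^+$, and
\[
b\cdot\nabla g^\eps(x)=(\dv(gb))^\eps(x)+\frac1\eps\int g(x+\eps z)\,\delta_{\eps z}b(x)\cdot\nabla\eta(z)\,dz .
\]
If $g$ is bounded and $|\dv(gb)|\le Cm$ in $\Omega^+$, it follows that
\begin{equation}\label{comm}
\int_O|b\cdot\nabla g^\eps|\,dx\le C\,m(O+B_\eps)\qquad\text{for open }O\subset\Omega^+,
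\end{equation}
with $C$ depending on $\eta$. This applies to $g=s$. Letting $\eps\to0$ in the identity
\[
\dv((s^\eps)^2b)=2s^\eps b\cdot\nabla s^\eps+(s^\eps)^2\dv b,
\]
we see that it also applies to $g=s^2$.

3. \emph{Existence of traces.} Take a second density $\eta'$ and a second scale $\eps'$, and consider the smooth bounded function
\[
V(x)=\iint|s(x+\eps z)-s(x+\eps'z')|^2\eta(z)\eta'(z')\,dz\,dz'=(s^2)^\eps-2s^\eps s^{\eps'}+(s^2)^{\eps'}.
\]
As $\eps,\eps'\to0$ we have $V\to0$ in $L^1$, and \eqref{comm} gives $|\dv(Vb)|(\Sigma_\delta)\le Cm(\Sigma_{2\delta})$ once $\eps,\eps'$ are small. Let $\phi\in C^1_c(\Sigma)$, and extend it, without increasing its supremum, to a function vanishing above height $\delta$. The Gauss--Green formula yields
\[
\limsup_{\eps,\eps'\to0}\Big|\int_\Sigma\phi V\gamma\,d\HH\Big|\le C\|\phi\|_{L^\infty}m(\Sigma_{2\delta}).
\]
As $\delta$ is arbitrary, the left-hand side vanishes. Since $V$ is bounded, the same holds for all $\phi\in L^1(\Sigma)$, and in particular for $\phi=\operatorname{sign}\gamma$. Thus $V\to0$ in $L^1(|\gamma|\HH)$. By Jensen's inequality $s^\eps$ is then a Cauchy family in $L^2(|\gamma|\HH)$, its limit $s^+$ does not depend on $\eta$, and
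\begin{equation}\label{splus}
\int_\Sigma|\gamma(x)|\int|s(x+\eps z)-s^+(x)|^2\eta(z)\,dz\,d\HH(x)\to0 .
\end{equation}
Working below $\Sigma$ with the cone $-\Gamma$, we obtain a trace $s^-$ in the same way.

4. \emph{Conclusion.} Let $\tilde s^\eps$ be the average of $s$ over the upper cone above $\Sigma$, and over the lower cone below $\Sigma$. Then $\tilde s^\eps b\to sb$ in $L^1$. Test $\dv(\tilde s^\eps b)$ against an extension of $\phi$ supported within distance $\delta$ of $\Sigma$, and let first $\eps\to0$ and then $\delta\to0$. The part of this measure on $\Sigma$ contributes $\int_\Sigma\phi(s^+-s^-)\gamma\,d\HH$ in the limit. The part off $\Sigma$ contributes nothing, by \eqref{comm}. The total contribution is zero because $\dv(sb)\in L^1$. Hence $s^+=s^-$ where $\gamma\neq0$.

The two cones fill $B_1$ up to a set of measure $C\vartheta$. So \eqref{splus} and its analogue below $\Sigma$ give
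\[
\limsup_{r\to0}\int_\Sigma|\gamma|\osc_rs\,d\HH\le C\vartheta\|s\|_{L^\infty}\int_\Sigma|\gamma|\,d\HH,
\]
with a dimensional constant $C$. Any compact part of a $C^1$ hypersurface splits into finitely many pieces of this kind, and $\vartheta$ is arbitrary.
\end{proof}

\section{The energy flux and the areas of velocity triangles}\label{S:area}

In this section the kernel is supported in $B_{1/2}$. We use the inner product
\[
\langle a\wedge w,a\wedge k\rangle=|a|^2\,w\cdot k-(a\cdot w)(a\cdot k),
\]
whose modulus is at most $|a\wedge w|\,|a|\,|k|$.

\begin{proposition}[Null form of the flux]\label{P:null}
Let $u\in L^2_\loc$ be divergence-free. With $a=u(y')-u(y)$ and $w=u(z)-u(y)$,
\begin{equation}\label{null}
\Pi_\ell(x)=\frac12\iiint\rho_\ell(x-y)\rho_\ell(x-y')\,\big\langle a\wedge w,\ a\wedge\nabla\rho_\ell(x-z)\big\rangle\,dy\,dy'\,dz .
\end{equation}
Consequently,
\begin{equation}\label{fluxbound}
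|\Pi_\ell(x)|\le\frac C\ell\fint_{B_\ell(x)}A_\ell[u](y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
Since $\tr\nabla u_\ell=0$, we have $\Pi_\ell=((\tr R_\ell)I-R_\ell):\nabla u_\ell$. Moreover,
\[
R_\ell(x)=\frac12\iint a\otimes a\,\rho_\ell(x-y)\rho_\ell(x-y')\,dy\,dy',\qquad\nabla u_\ell(x)=\int w\otimes\nabla\rho_\ell(x-z)\,dz,
\]
where the second identity holds for every $y$. Now \eqref{null} follows from
\[
(|a|^2I-a\otimes a):(w\otimes k)=\langle a\wedge w,a\wedge k\rangle .
\]
On the support of the integrand $y'$ and $z$ belong to $B_\ell(y)$, which gives \eqref{fluxbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:area}]
Multiply \eqref{fluxbound} by $|\varphi|$, integrate, and use \eqref{approx}.
\end{proof}

For bounded fields, $A_\ell$ is controlled by a product of two simpler quantities. Let
\[
\beta_ru(x)=\inf_{\mathcal L}\fint_{B_r(x)}\dist(u(y),\mathcal L)\,dy,
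\]
where the infimum runs over all affine lines $\mathcal L\subset\R^d$.

\begin{lemma}\label{L:product}
For every bounded vector field $u$,
\[
\fint_{B_\ell(x)}A_\ell[u]\,dy\le C\|u\|_{L^\infty}\,\osc_{2\ell}u(x)\,\beta_{2\ell}u(x).
\]
\end{lemma}

\begin{proof}
Let $B=B_{2\ell}(x)$ and $U=u-\fint_Bu$. Fix a line $\mathcal L$, and let $P$ be the projection orthogonal to its direction. Then $\fint_B|PU|\le2\fint_B\dist(u,\mathcal L)$. If $U_1,U_2,U_3$ are the values of $U$ at three points, then
\[
(U_2-U_1)\wedge(U_3-U_1)=U_1\wedge U_2+U_2\wedge U_3+U_3\wedge U_1,
\]
and $|U_i\wedge U_j|\le|PU_i||U_j|+|U_i||PU_j|$. Bound the last factor in \eqref{area} by $2\|u\|_{L^\infty}$ and average over the three points in $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:BV}]
Let $O\Subset O'\Subset\Omega\times(0,T)$. If $y\in B_{2\ell}(x)$, then $\beta_{2\ell}u(x)\le C\beta_{4\ell}u(y)$. Lemma \ref{L:product}, Poincar\'e's inequality and Fubini's theorem therefore give, for small $\ell$,
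\[
\frac1\ell\int_OA_\ell[u]\,dx\,dt\le C\int_{O'}\beta_{4\ell}u(y,t)\,d|Du(t)|(y)\,dt .
\]
At Lebesgue points and at jump points $\beta_ru\to0$, because two values always lie on a line. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:visc}]
We drop the index $\nu$, and $\|\cdot\|$ is the $L^2$ norm. The mollified equation gives
\[
\tfrac12\|u_\ell(t)\|^2=\tfrac12\|u_\ell(0)\|^2-\int_0^t\!\!\int\Pi_\ell\,dx\,d\tau-\nu\int_0^t\|\nabla u_\ell\|^2\,d\tau .
\]
Subtract this from the energy inequality and use \eqref{fluxbound}. For every $t$ we obtain
\begin{equation}\label{subscale}
\tfrac12\big(\|u(t)\|^2-\|u_\ell(t)\|^2\big)+\nu\int_0^t\|\nabla u\|^2\,d\tau\le\tfrac12\big(\|u(0)\|^2-\|u_\ell(0)\|^2\big)+\frac C\ell\int_0^T\!\!\int A_\ell[u]+\frac{C\nu T}{\ell^2}.
\end{equation}
By assumption, the upper limit as $\nu\to0$ of the right-hand side is arbitrarily small for a suitable $\ell$. Both terms on the left are non-negative, so the dissipation tends to zero.

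The Fourier transform of $\rho$ satisfies $-1<\inf\hat\rho\le\hat\rho\le1$. Hence $\|u-u_\ell\|^2\le C(\|u\|^2-\|u_\ell\|^2)$, and \eqref{subscale} makes $u-u_\ell$ uniformly small in $L^\infty_tL^2_x$. For fixed $\ell$ the fields $u_\ell$ are uniformly Lipschitz in space and time. This proves compactness, and every limit solves the Euler equations. Its energy is constant, because the first identity of the proof and the energy inequality give $\|u(0)\|^2-o(1)\le\|u(t)\|^2\le\|u(0)\|^2$, where $o(1)\to0$ as $\nu\to0$.
\end{proof}

\section{Solutions with one rough direction}\label{S:line}

Here we prove Theorem \ref{T:line}. If $v$ and $b$ are Sobolev fields, Step 1 below suffices. On the singular part of their gradients we combine the cancellation of Section \ref{S:area} with anisotropic kernels, as in \cite{Am04,DRI}.

\begin{proof}[Proof of Theorem \ref{T:line}]
Set $w=(v,b)$, $\sigma_t=|Dw(t)|$ and $\sigma=\sigma_t\otimes dt$. Write $Dw=M\sigma$, with blocks $M_v$ and $M_b$. The constants $C$ depend only on $d$ and on the local bounds of $s,v,b$. Note that $\dv(sb)=-\dv v\in L^1$.

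1. \emph{The dissipation is carried by a singular set.} Let $\bar v,\bar b$ be the means of $v,b$ on $B_{2\ell}(x)$. Comparing $u$ with a line that contains $\bar v+\R\bar b$, we get
\[
\beta_{2\ell}u(x)\le C\osc_{2\ell}w(x)\le C\ell^{1-d}\sigma_t(B_{2\ell}(x)).
\]
Let $\mathcal S$ be the Borel set of points $(x,t)$ at which $\osc_ru$ does not tend to zero as $r\to0$. By \eqref{fluxbound}, Lemma \ref{L:product} and Fubini's theorem,
\[
|\langle D[u],\varphi\rangle|\le C\limsup_{\ell\to0}\int|\varphi|\osc_{4\ell}u\,d\sigma\le C\int_{\mathcal S}|\varphi|\,d\sigma .
\]
Thus $D[u]$ is a measure, absolutely continuous with respect to $\sigma$ and carried by $\mathcal S$. For a.e.\ $t$ the slice $\mathcal S_t$ is Lebesgue negligible, so $\sigma_t$ is singular on $\mathcal S_t$.

2. \emph{An anisotropic estimate.} Fix a unit vector $e$ and $L\ge1$, and let $P$ be the projection onto $e^\perp$. Take a radial kernel supported in $B_1$, and stretch it by the factor $L$ in the directions orthogonal to $e$. Then $\rho_\ell(x-\cdot)$ is supported in the ellipsoid $W=W(x)=x+\ell(e\otimes e+LP)B_1$, and
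\begin{equation}\label{kernel}
\rho_\ell\le\frac C{|W|},\qquad|e\cdot\nabla\rho_\ell|\le\frac C{\ell|W|},\qquad|P\nabla\rho_\ell|\le\frac C{L\ell|W|}.
\end{equation}
Fix $(x,t)$ and put $\bar b=b_\ell(x)$, $\theta=s-s_\ell(x)$ and $U=u-u_\ell(x)$. Then $U=\theta\bar b+r$, where
\[
r=r_0-(r_0)_\ell(x),\qquad r_0=(v-v_\ell(x))+s\,(b-\bar b).
\]
With $k(z)=\nabla\rho_\ell(x-z)$ we have
\[
-\Pi_\ell(x)=\iint\rho_\ell(x-y)\,\big(U(y)\cdot U(z)\big)\big(r(y)\cdot k(z)+\theta(y)\,\bar b\cdot k(z)\big)\,dy\,dz .
\]
By \eqref{kernel}, the term containing $r(y)\cdot k(z)$ is bounded by
\begin{equation}\label{first}
\frac C\ell\Big(\fint_W|r\cdot e|+\frac1L\fint_W|r|\Big).
\end{equation}
In the other term we expand
\[
U(y)\cdot U(z)=|\bar b|^2\theta(y)\theta(z)+r(y)\cdot U(z)+\theta(y)\,\bar b\cdot r(z).
\]
Incompressibility gives $\int\theta\,\bar b\cdot k\,dz=-\int r\cdot k\,dz$, so the contribution of the first summand is also bounded by \eqref{first}. After multiplication by $\theta(y)$, the other two summands are at most $C(|r(y)||\theta(z)|+|\theta(y)||r(z)|)$. Therefore
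\begin{equation}\label{aniso}
|\Pi_\ell(x)|\le\frac C\ell\Big[\fint_W|r\cdot e|+\Big(\frac1L+|\bar b\cdot e|\fint_W|\theta|\Big)\fint_W|r|\Big].
\end{equation}
Poincar\'e's inequality, transferred from the unit ball to $W$, gives
\[
\fint_W|r|\le\frac{C\ell}{|W|}\int_W(1+L|MP|)\,d\sigma_t,\qquad\fint_W|r\cdot e|\le\frac{CL\ell}{|W|}\int_W\big(|e^TM_v|+|e^TM_b|\big)\,d\sigma_t .
\]
Insert these bounds in \eqref{aniso} and use Fubini's theorem. For a.e.\ $t$ we find
\begin{equation}\label{fubini}
\limsup_{\ell\to0}\int|\varphi||\Pi_\ell|\,dx\le C\limsup_{\ell\to0}\int|\varphi|\Big[L\big(|e^TM_v|+|e^TM_b|\big)+(1+L|MP|)\Big(\frac1L+G_\ell\Big)\Big]d\sigma_t,
\end{equation}
where
\[
G_\ell(y)=\sup_{x\in W(y)}|b_\ell(x)\cdot e|\fint_{W(x)}|s-s_\ell(x)|\le C .
\]

3. \emph{Optimization.} By Alberti's theorem, $M=(\xi_v,\xi_b)\otimes n$ at $\sigma_t$-a.e.\ point of $\mathcal S_t$, with $|n|=|(\xi_v,\xi_b)|=1$. The divergences of $v$ and $b$ have no singular part, so $\xi_v\cdot n=\xi_b\cdot n=0$. Choose the sign of $n$ so that $n\cdot e\ge0$, and set $\delta=|MP|=|Pn|$. Then $|e-n|\le2\delta$, and hence
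\[
|e^TM_v|+|e^TM_b|\le4\delta,\qquad G_\ell(y)\le C\delta+C_L\,\omega_{2L\ell}(y),
\]
with $\omega_r$ as in \eqref{omega}. For each scalar component $f$ of $w$, the polar of $Df$ equals $\pm n$ at $|Df|$-a.e.\ point of $\mathcal S_t$. So Lemma \ref{L:trace} shows that $\omega_r\to0$ in $L^1_\loc(\mathcal S_t;\sigma_t)$.

The right-hand side of \eqref{fubini} is therefore at most
\[
C\int_{\mathcal S_t}|\varphi|\Big(\frac1L+L|MP|\Big)d\sigma_t+C_L\int_{\Omega\setminus\mathcal S_t}|\varphi|\,d\sigma_t .
\]
The integrals $\int|\varphi||\Pi_\ell|\,dx$ are dominated by an integrable function of $t$, so we may integrate in time. By \eqref{approx} and Step 1,
\[
|D[u]|\le C\Big(\frac1L+L|MP|\Big)\sigma\qquad\text{on }\mathcal S .
\]
The measure $D[u]$ does not depend on the kernel. We may thus take the pointwise infimum of the density over $L\in\mathbb N$ and over $e$ in a countable dense subset of the sphere. Since $M$ has rank one $\sigma$-a.e.\ on $\mathcal S$, this infimum is zero.
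\end{proof}

\section{Solutions with three phases}\label{S:three}

The second cancellation rests on a classical property of orthocentric systems (see \cite{EHM}). Let $a_1,\dots,a_N$, with $N\ge3$, satisfy $(a_i-a_j)\cdot(a_k-a_l)=0$ whenever the indices are distinct. This is no restriction if $N=3$. Then
\[
h_i:=(a_i-a_j)\cdot(a_i-a_k)
\]
does not depend on the choice of the distinct indices $j,k\ne i$. Using the same third index for $h_i$ and $h_j$, we find
\begin{equation}\label{ortho}
|a_i-a_j|^2=h_i+h_j\qquad\text{for }i\ne j .
\end{equation}
On such a set the cubic expression in \eqref{approx} reduces to a bilinear commutator. Theorem \ref{T:three} follows from the next formula.

\begin{proposition}
Let $a_1,\dots,a_N\in L^\infty_{x,t}\cap L^1_tW^{1,1}_x$ satisfy the condition above at a.e.\ point, and let $E_1,\dots,E_N$ be a measurable partition of $\Omega\times(0,T)$. If $u=\sum_i\mathbf 1_{E_i}a_i$ is a weak solution of \eqref{E}, then
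\[
D[u]=\frac12\sum_i\mathbf 1_{E_i}\,h_i\dv a_i .
\]
\end{proposition}

\begin{proof}
Let $h=\sum_i\mathbf 1_{E_i}h_i$. Since $\dv u=0$,
\[
\int\nabla\rho_\ell(z)\cdot\delta_zu\,\big(h(x)+h(x+z)\big)\,dz=\dv\big(uh_\ell-(uh)_\ell\big)\to0\qquad\text{in }\mathcal D'.
\]
By \eqref{approx}, it follows that
\[
D[u]=\lim_{\ell\to0}\frac14\int\nabla\rho_\ell(z)\cdot F_z\,dz,\qquad F_z:=\delta_zu\,\big(|\delta_zu|^2-h(x)-h(x+z)\big).
\]
Put $\alpha_z=\sum_i|\delta_za_i|$ and $\chi_z=\sum_i|\delta_z\mathbf 1_{E_i}|$. If $(x,t)$ and $(x+z,t)$ lie in different phases, then $F_z=O(\alpha_z)$ by \eqref{ortho}. If both lie in $E_i$, then $F_z=-2h_i(x)\delta_za_i+O(\alpha_z^2)$. In either case,
\[
F_z=-2\sum_i\mathbf 1_{E_i}h_i\,\delta_za_i+O\big(\alpha_z(\alpha_z+\chi_z)\big).
\]
As functions of $(x,t,z)$, the quotients $\alpha_{\ell z}/\ell$ converge in $L^1_\loc$, while $\alpha_{\ell z}+\chi_{\ell z}$ is bounded and tends to zero locally in measure. The error term therefore contributes nothing in the limit. Finally,
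\[
\int\nabla\rho_\ell(z)\cdot\delta_za_i\,dz=-(\dv a_i)_\ell\to-\dv a_i\qquad\text{in }L^1_\loc .\qedhere
\]
\end{proof}

\section{Four-valued solutions and the planar classification}\label{S:class}

Let $a_1,\dots,a_4\in\R^2$ be distinct points, of which $a_1,a_2,a_3$ are not collinear. Throughout this section we assume that they do not form an orthocentric set.

\subsection{A linear system}
Let $Q(a)=a\otimes a-\frac12|a|^2I$. Let $\Lambda$ and $\lambda$ be the affine maps which agree at $a_1,a_2,a_3$ with $Q(a)$ and with $\frac12|a|^2$, respectively. Set
\[
S=Q(a_4)-\Lambda(a_4),\qquad\kappa=\tfrac12|a_4|^2-\lambda(a_4).
\]
The matrix $S$ is symmetric and trace-free. The number $\kappa$ vanishes exactly when the four points are concyclic.

\begin{lemma}\label{L:S}
$S\neq0$.
\end{lemma}

\begin{proof}
Choose $\mu_i$ with $\mu_4=1$, $\sum\mu_i=0$ and $\sum\mu_ia_i=0$. Then $S=\sum\mu_iQ(a_i)$. If $S=0$, then $\sum\mu_ia_i\otimes a_i=cI$ for some $c\in\R$. Hence, for all affine functions $f$ and $g$,
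\[
\sum_i\mu_if(a_i)g(a_i)=c\,\nabla f\cdot\nabla g .
\]
Suppose that $c=0$. Taking $f$ to vanish exactly on the line $a_1a_2$, and $g$ to vanish at $a_3$ but not at $a_4$, we see that $a_4$ lies on that line. In the same way $a_4$ lies on the line $a_1a_3$, so $a_4=a_1$, which is excluded. Thus $c\neq0$.

Now let $f$ vanish at two of the points and $g$ at the other two, both being non-constant. Then $\nabla f\cdot\nabla g=0$. So the set is orthocentric, contrary to our assumption.
\end{proof}

Let $\mathcal T\subset\R^2\times\R$ be the open tetrahedron with vertex set
\[
\mathcal V=\{(a_1,0),(a_2,0),(a_3,0),(a_4,1)\}.
\]
For $(u,m)\in\mathcal V$ we have $Q(u)=\Lambda(u)+mS$ and $\frac12|u|^2=\lambda(u)+\kappa m$. Hence every $\mathcal V$-valued solution $z=(u,m)$ of the linear system
\begin{equation}\label{linear}
\partial_tu+\dv\big(\Lambda(u)+mS\big)+\nabla q=0,\qquad\dv u=0
\end{equation}
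gives a solution of \eqref{E}, with $p=q-\frac12|u|^2$.

For $u=\nabla^\perp\psi$, the curl of the first equation is
\[
\big(\partial_t\Delta+c(\partial_x)\big)\psi+g(\partial_x)m=0,
\]
where $c$ is a cubic form and $g(k)=k^\perp\cdot Sk$. This equation is solved by
\[
(u,m)=\mathcal P(\partial)\phi:=\Big(\nabla^\perp g(\partial_x)\phi,\ -\big(\partial_t\Delta+c(\partial_x)\big)\phi\Big)
\]
for every scalar function $\phi$. The operator $\mathcal P$ is homogeneous of order three, with symbol
\[
\mathcal P(k,\tau)=\big(g(k)k^\perp,\,-\tau|k|^2-c(k)\big).
\]
By Lemma \ref{L:S}, $g$ vanishes only on two lines. So the range of the symbol is dense in $\R^3$. Each term of $\mathcal P$ contains a spatial derivative, so $\mathcal P(\partial)\phi$ has zero spatial mean when $\phi$ is periodic or compactly supported.

\subsection{Convex integration}
The following lemma is proved by the Baire category method of De Lellis and Sz\'ekelyhidi \cite{DS09}.

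\begin{lemma}\label{L:baire}
Let $\mathcal Q$ be $\T^2\times(0,T)$ or the cube $(0,1)^3$, and let $z_0:\overline{\mathcal Q}\to\mathcal T$ be continuous. There is a map $z:\mathcal Q\to\mathcal V$ such that $z-z_0$ is the weak-$*$ limit in $L^\infty$ of a sequence $\mathcal P(\partial)\phi_j$, with $\phi_j\in C_c^\infty(\mathcal Q)$.
\end{lemma}

\begin{proof}
Let $X_0$ be the set of maps $z_0+\mathcal P(\partial)\phi$, with $\phi\in C_c^\infty(\mathcal Q)$, which take values in $\mathcal T$. Its weak-$*$ closure $X$ is compact and metrizable. We claim that for each $z\in X_0$ there are $z_N\in X_0$ with
\begin{equation}\label{gain}
z_N\overset*\rightharpoonup z,\qquad\liminf_{N\to\infty}\|z_N-z\|_{L^2}^2\ge c_0\int_{\mathcal Q}\dist(z,\mathcal V)^2,
\end{equation}
where $c_0>0$ depends only on $\mathcal T$.

Write a point $\zeta\in\mathcal T$ as $\sum\mu_iV_i$, with $V_i\in\mathcal V$ and barycentric coordinates $\mu_1\ge\mu_2\ge\mu_3\ge\mu_4>0$. Then $\dist(\zeta,\mathcal V)\le C\mu_2$. Choose $\xi=\mathcal P(k,\tau)$ sufficiently close to $\frac14\mu_2(V_1-V_2)$. Then $|\xi|\ge\dist(\zeta,\mathcal V)/C$, and the barycentric coordinates of $\zeta\pm\xi$ are at least half of those of $\zeta$. For a cut-off function $0\le\chi\le1$,
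\[
\mathcal P(\partial)\big(N^{-3}\chi\sin N(k\cdot x+\tau t)\big)=-\chi\,\xi\cos N(k\cdot x+\tau t)+O(N^{-1}).
\]
The map $z$ is uniformly continuous and its range is relatively compact in $\mathcal T$. Divide $\mathcal Q$ into sufficiently small boxes. In each box add such a wave, where $\zeta$ is the value of $z$ at the centre and $\chi$ is supported in the box and equals $1$ on half of its volume. For large $N$ the sum belongs to $X_0$, and \eqref{gain} follows.

The identity map $X\to L^2$ is a pointwise limit of continuous maps, namely mollifications. So it has a point of continuity $z$. Choose $z^j\in X_0$ with $z^j\overset*\rightharpoonup z$, so that $z^j\to z$ in $L^2$. By \eqref{gain} and a diagonal argument, there are $\tilde z^j\in X_0$ with $\tilde z^j\overset*\rightharpoonup z$ and
\[
\liminf_j\|\tilde z^j-z^j\|_{L^2}^2\ge c_0\int_{\mathcal Q}\dist(z,\mathcal V)^2 .
\]
The left-hand side is zero, since also $\tilde z^j\to z$ in $L^2$. Thus $z\in\mathcal V$ almost everywhere.
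\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}(iii)]
Here $\kappa\neq0$. Normalize $\T^2$ to have unit area. Fix a vector $u_0$ for which $I_0=\{m:(u_0,m)\in\mathcal T\}$ is not empty, and let $J=\lambda(u_0)+\kappa I_0$. Given $\mathcal E$, define $m_0$ by $\mathcal E(t)=\lambda(u_0)+\kappa m_0(t)$. Apply Lemma \ref{L:baire} to $z_0=(u_0,m_0(t))$.

The resulting map $z=(u,m)$ has spatial mean $z_0(t)$ for a.e.\ $t$, and $\dv u=0$. The distribution $\partial_tu+\dv(\Lambda(u)+mS)$ has zero curl and zero spatial mean. Hence \eqref{linear} holds with
\[
q=-\Delta^{-1}\dv\dv\big(\Lambda(u)+mS\big)\in L^2 .
\]
So $u$ is a weak solution with values in $K$, and for a.e.\ $t$
\[
\frac12\int_{\T^2}|u|^2\,dx=\int_{\T^2}\big(\lambda(u)+\kappa m\big)\,dx=\mathcal E(t).\qedhere
\]
\end{proof}

\subsection{Concyclic points}
Solutions on the torus with values on a circle have constant total energy. They can still violate the local balance.

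\begin{proposition}\label{P:circle}
If $\kappa=0$, there is a weak solution on $\R^2\times\R$ with values in $\{a_1,\dots,a_4\}$ and $D[u]\ne0$.
\end{proposition}

\begin{proof}
After a Galilean transformation the circle is centred at the origin. Then $|u|$ is constant and $D[u]=-\dv(qu)$. Suppose, for a contradiction, that this vanishes for every $\mathcal V$-valued solution of \eqref{linear} with $q\in L^2_\loc$.

1. \emph{Cells.} For $\zeta\in\mathcal T$ apply Lemma \ref{L:baire} on $\mathcal Q=(0,1)^3$, with $z_0\equiv\zeta$. Call the result $z^\zeta=(u^\zeta,m^\zeta)$, and extend it by $\zeta$ outside $\mathcal Q$. It has mean $\zeta$ on $\mathcal Q$. It solves \eqref{linear} on $\R^2\times\R$ with a pressure $q^\zeta\in L^2(\R^3)$, obtained by applying double Riesz transforms in $x$ to the components of $z^\zeta-\zeta$. Outside $\overline{\mathcal Q}$ we have $\nabla q^\zeta=0$, and therefore $q^\zeta=0$. Set
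\[
F(\zeta)=\int_{\mathcal Q}q^\zeta u^\zeta\,dx\,dt .
\]

2. \emph{A jump relation.} Let $k$ be a unit vector, and let $\zeta^\pm=(u^\pm,m^\pm)\in\mathcal T$ be such that $u^+-u^-$ is a non-zero multiple of $k^\perp$. Put
\[
H=\Lambda(u^+)-\Lambda(u^-)+(m^+-m^-)S,
\]
and define $\varsigma\in\R$ by $\varsigma\,(u^+-u^-)\cdot k^\perp=k^\perp\cdot Hk$. The map equal to $\zeta^\pm$ on the half-spaces $\{\pm(k\cdot x-\varsigma t)>0\}$ solves \eqref{linear}, with constant pressures $q^\pm$ satisfying $q^+-q^-=-k\cdot Hk$.

Fill each half-space, up to a null set, with disjoint cubes of side at most $1/j$. On each cube replace $\zeta^\pm$ by a translated and dilated copy of $z^{\zeta^\pm}$, and add the corresponding copy of $q^{\zeta^\pm}$ to the pressure. The system \eqref{linear} is linear and invariant under dilations of $(x,t)$. So we obtain $\mathcal V$-valued solutions $(u_j,m_j)$, with pressures $q_j$ bounded in $L^2_\loc$.

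The mean of $q_ju_j$ on each cube is $q^\pm u^\pm+F(\zeta^\pm)$. Hence $q_ju_j$ converges weakly to the piecewise constant field with these two values. That field is divergence-free by our assumption. Since $u^+\cdot k=u^-\cdot k$, this means that
\begin{equation}\label{jump}
\big(F(\zeta^+)-F(\zeta^-)\big)\cdot k=(u^-\cdot k)(k\cdot Hk).
\end{equation}

3. \emph{Contradiction.} Fix $(a,m),(a,m')\in\mathcal T$ with $a\neq0$ and $m\neq m'$. For small $\eps>0$, apply \eqref{jump} to the jump from $(a,m)$ to $(a+\eps k^\perp,m)$ and to the jump from $(a+\eps k^\perp,m)$ to $(a,m')$. Adding the two relations, we get
\[
\big(F(a,m')-F(a,m)\big)\cdot k=(m'-m)(a\cdot k)(k\cdot Sk)\qquad\text{for all }|k|=1 .
\]
As a function of the angle of $k$, the left-hand side is a first harmonic. The right-hand side is the product of a non-zero first harmonic and a non-zero second harmonic, by Lemma \ref{L:S}. It therefore contains a third harmonic, which is impossible.
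\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{T:class}(i) and (ii)]
If $K$ lies on a line, then $A_\ell[u]\equiv0$ and Theorem \ref{T:area} gives $D[u]=0$. If $K$ is orthocentric, Theorem \ref{T:three} gives $D[u]=0$. On the torus this implies that the energy is constant. If $K$ lies on a circle, then $|u|^2$ is an affine function of $u$, and the energy is constant because the momentum is. This proves sufficiency in (i) and (ii).

Conversely, assume that $K$ is not contained in a line and is not orthocentric. Choose non-collinear points $a_1,a_2,a_3\in K$, with circumcircle $\mathcal C$ and orthocentre $o$. Then $K$ contains a point $a_4\notin\{a_1,a_2,a_3,o\}$, and $\{a_1,\dots,a_4\}$ is not orthocentric. Part (iii) if $a_4\notin\mathcal C$, or Proposition \ref{P:circle} and a translation in time if $a_4\in\mathcal C$, gives a $K$-valued solution with $D[u]\neq0$ on $\R^2\times(0,T)$. This proves (i).

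For (ii), assume in addition that $K$ does not lie on a circle. If $a_4$ can be chosen outside $\mathcal C$, we apply (iii). Otherwise $a_4\in\mathcal C$ and $o\in K\setminus\mathcal C$. The points $a_1,a_2,a_4,o$ are then neither collinear nor concyclic. If they were orthocentric, both $a_3$ and $a_4$ would be the orthocentre of the triangle $a_1a_2o$. Hence (iii) applies to these four points.
\end{proof}

\end{document}
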